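\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An elementary proof of convergence to periodic motion\\ for nematic polymers under the Doi closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of He, Le Bris and Leli\`evre: the solutions to a nonlinear Fokker-Planck equation for rigid polymers in a weak shear flow converge exponentially fast, in relative entropy, to a time-periodic solution. The argument has two ingredients: first, a change of variables that reduces the dynamics of the second moments to a contracting scalar equation; second, Jensen's inequality, applied to an explicit formula for the solution. It also provides an explicit range of P\'eclet numbers and an explicit rate.
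\end{abstract}

\section{Introduction}

In~\cite{HLL}, He, Le Bris and Leli\`evre introduced a nonlinear Fokker-Planck equation whose second moments obey the Doi closure~\cite{Doi} of the rigid rod model. Sheared rods may tumble forever instead of coming to rest, and the main theorem of~\cite{HLL} shows that the equation reproduces this behaviour. In dimension two, for a weak shear, a large enough concentration and suitable initial second moments, the solution approaches a time-periodic Gaussian density exponentially fast.

Their proof has two stages. The matrix $M$ of second moments, or \emph{conformation tensor}, is treated first. Following Lee, Forest and Zhou~\cite{LFZ}, a periodic orbit is obtained from the Poincar\'e-Bendixson Theorem. A Dulac criterion gives its uniqueness, the formula for the derivative of the Poincar\'e map gives its stability, and a study of the return times gives the convergence of $M(t)$. The density is treated next, using an entropy dissipation identity (for solutions assumed regular), the logarithmic Sobolev inequality and a perturbation argument. We know of no other proof; see~\cite{CFLW} for a more recent account of rigorous results on periodic orbits in such models.

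The aim of this note is to prove the theorem with none of these tools. We keep the two stages and replace the argument in each. After recalling the model in Section~\ref{sec:model}, we describe $M$ by an angle $\theta$ and by the \emph{inverse} $w$ of the gap between its eigenvalues. In Section~\ref{sec:ode}, completing a square shows that the scalar equation for $w$ as a function of $\theta$ is a contraction. In Section~\ref{sec:linear}, we write the density as an average of translates of a single Gaussian. The constraint $\tr M=1$ forces the covariance of this Gaussian to be at least $(1-e^{-2t})M(t)$, and Jensen's inequality then bounds the entropy. The theorem follows in Section~\ref{sec:nonlinear}.

In summary, Propositions~\ref{prop:ode} and~\ref{prop:main} below contain the main theorem~\cite[Proposition 4.6]{HLL} and the accompanying statements on periodic solutions~\cite[Propositions 4.1 and 4.4]{HLL}. They hold for weak solutions and for a larger set of initial conditions, with an explicit smallness condition and explicit rates. The other contribution of~\cite{HLL}, a derivation of the model from a particle system, is independent of this theorem and is not discussed here.

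Several ingredients are borrowed. Polar coordinates, an invariant annulus and the Gaussian periodic solution all appear in~\cite{HLL}, where the angle also serves as a parameter to compute return times. Reducing a rotating planar flow to a scalar periodic equation is a textbook device. The explicit solution of Ornstein-Uhlenbeck equations is classical (see~\cite{GL} for time-dependent coefficients), as is the monotonicity of entropy under convolution. For other nonlinear Fokker-Planck equations with closed moment dynamics, the explicit solution has been used to obtain Wasserstein estimates by Carrillo and Vaes~\cite{CV} and by Kim, Park and Shim~\cite{KPS}. In particular, our inequality~\eqref{eq:SM} is the analogue of an identity in~\cite[Section 2]{CV}. What we add is the monotonicity property~\eqref{eq:key}, and the observation that~\eqref{eq:SM} holds here and directly controls the relative entropy.

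\section{The model}\label{sec:model}

\subsection{The Fokker-Planck equation and the conformation tensor}

The parameters are the P\'eclet number $\Pe$, the shape parameter $a$ and the concentration $N$. With the notation $A:B=\tr(AB^T)$, set
\[
\kappa=\frac{\Pe}{2}\begin{bmatrix}0&a+1\\ a-1&0\end{bmatrix},
\qquad
K(M)=-\kappa-4NM+(\kappa:M+4N\,M:M+2)\,\Id .
\]
The equation studied in~\cite[Section 4]{HLL} is
\begin{equation}\label{eq:FP}
\partial_t\psi=\dive\big(K(M[\psi])\,x\,\psi\big)+\Delta\psi,
\qquad
M[\psi]=\int_{\R^2}x\otimes x\;\psi(dx),
\end{equation}
with $\tr M[\psi_0]=1$. By a \emph{solution} to this equation, or to its linear version~\eqref{eq:lin} below, we mean a weakly continuous family $(\psi_t)_{t\ge0}$ of probability measures on $\R^2$, with $M[\psi_t]$ finite and continuous in $t$, that satisfies the equation in the sense of distributions. We identify a measure with its density when it has one. As will be checked in Section~\ref{sec:linear}, $M(t)=M[\psi_t]$ solves
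\begin{equation}\label{eq:M}
\dot M=-K(M)M-MK(M)^T+2\,\Id .
\end{equation}

Throughout, we assume that
\begin{equation}\label{eq:hyp}
|a|<1,\qquad 0<\Pe<N(1-a^2)-1 .
\end{equation}
This covers the setting of~\cite{HLL}, namely $|a|<1$, $N>1/(1-a^2)$ and a sufficiently small P\'eclet number. We define
\[
\lambda=2\big(N(1-a^2)-1-\Pe\big)>0
\]
and the following open subset of the positive definite matrices of trace one:
\[
\Omega=\Big\{M=M^T\ :\ \tr M=1,\ \ 0<\det M<\frac{1-a^2}{4}\Big\}.
\]

\subsection{A change of variables}

Let $M$ be symmetric with trace one. Then $M^2=M-(\det M)\,\Id$ and $M:M=1-2\det M$, so that the right-hand side of~\eqref{eq:M} equals
\[
\kappa M+M\kappa^T-2(\kappa:M)\,M+(8N\det M-2)(2M-\Id).
\]
This matrix is symmetric and traceless. The flow of~\eqref{eq:M} thus preserves the symmetric matrices of trace one. Writing $2M-\Id=\left[\begin{smallmatrix}p&q\\ q&-p\end{smallmatrix}\right]$ and $\rho^2=p^2+q^2=1-4\det M$, we obtain
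\begin{align*}
\dot p&=4(N-1-N\rho^2)\,p+\Pe\,(q-apq),\\
\dot q&=4(N-1-N\rho^2)\,q+\Pe\,(a-p-aq^2),
\end{align*}
whence
\[
q\dot p-p\dot q=\Pe\,(\rho^2-ap),\qquad
p\dot p+q\dot q=4(N-1-N\rho^2)\rho^2+a\,\Pe\,q\,(1-\rho^2).
\]
For $M\neq\Id/2$, we set $(p,q)=(\cos\theta,-\sin\theta)/w$ with $w>0$, that is,
\[
M=\MM(\theta,w):=\frac{\Id}{2}+\frac1{2w}
\begin{bmatrix}\cos\theta&-\sin\theta\\-\sin\theta&-\cos\theta\end{bmatrix}.
\]
Since $q\dot p-p\dot q=\dot\theta/w^2$ and $p\dot p+q\dot q=-\dot w/w^3$, equation~\eqref{eq:M} becomes
\begin{equation}\label{eq:polar}
\dot\theta=\Pe\,g(\theta,w),\qquad \dot w=f(\theta,w),
\end{equation}
where
\[
g(\theta,w)=1-aw\cos\theta,\qquad
f(\theta,w)=\frac{4N}{w}-4(N-1)w+a\,\Pe\,(w^2-1)\sin\theta .
\]
In these variables, $\Omega$ is given by $w>1$ and $|a|w<1$.

\section{Long-time behaviour}

\subsection{Convergence of the conformation tensor}\label{sec:ode}

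\begin{prop}\label{prop:ode}
Assume~\eqref{eq:hyp}. Then:
\begin{itemize}
\item Equation~\eqref{eq:M} has a periodic solution $M_{per}$ with values in $\Omega$. It is not constant, and it is unique up to a shift in time.
\item Any solution to~\eqref{eq:M} with $M(0)\in\Omega$ exists and stays in $\Omega$ for all $t\ge0$, and there are $\tau\in\R$ and $C>0$ such that
\begin{equation}\label{eq:cvM}
\|M(t)-M_{per}(t+\tau)\|\le Ce^{-\lambda t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Construction of $M_{per}$.}
We have $f(\theta,1)=4>0$. For $W>1$ with $|a|W<1$, we also have
\[
\frac{f(\theta,W)}{W}\le\frac{4N}{W^2}-4(N-1)+\Pe .
\]
By~\eqref{eq:hyp}, the right-hand side is negative whenever $1/W$ is close enough to $|a|$. For such a $W$, a solution to~\eqref{eq:polar} starting in the strip $1\le w\le W$ satisfies $1<w<W$ at all positive times. These strips cover $\Omega$, so solutions starting in $\Omega$ exist and stay in $\Omega$ for all $t\ge0$.

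Fix such a strip. On it, $0<1-|a|W\le g\le2$, and we may use $\theta$ as the independent variable:
\begin{equation}\label{eq:scalar}
\frac{dw}{d\theta}=\frac1{\Pe}\,\frac fg(\theta,w).
\end{equation}
The flow of~\eqref{eq:scalar} from $\theta=0$ to $\theta=2\pi$ maps $[1,W]$ continuously into itself. It has a fixed point by the intermediate value theorem, which gives a $2\pi$-periodic solution $w_*(\theta)$ with values in $(1,W)$. The time at which this solution reaches the angle $\theta$ is
\[
\sigma(\theta)=\int_0^\theta\frac{d\alpha}{\Pe\,g(\alpha,w_*(\alpha))}.
\]
Thus $M_{per}(\sigma(\theta))=\MM(\theta,w_*(\theta))$ defines a nonconstant solution to~\eqref{eq:M} in $\Omega$, with period $\sigma(2\pi)$.

\medskip\noindent
\emph{Step 2: Contraction.}
Set $c=a\cos\theta$, so that $g=1-cw$. Then
\begin{align*}
g^2\,\partial_w\Big(\frac fg\Big)&=(1-cw)\,\partial_wf+cf\\
&=-4N\Big(\frac1w-c\Big)^2-4\big(N(1-c^2)-1\big)+a\,\Pe\,(2w-cw^2-c)\sin\theta .
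\end{align*}
On the strip, $|c|\le|a|\le|a|w<1$, so the last term is at most $4\,\Pe$, and
\begin{equation}\label{eq:key}
\partial_w\Big(\frac fg\Big)\le-\frac{2\lambda}{g^2}.
\end{equation}
Let $(\theta,w)(t)$ be a solution starting in $\Omega$. Increasing $W$ if necessary, we may assume that it lies in the strip. Set $v(t)=w_*(\theta(t))$. By~\eqref{eq:polar} and~\eqref{eq:scalar},
\[
\frac d{dt}(w-v)=g(\theta,w)\Big(\frac fg(\theta,w)-\frac fg(\theta,v)\Big).
\]
We integrate~\eqref{eq:key} between $v$ and $w$. As $\int_v^w\frac{ds}{(1-cs)^2}=\frac{w-v}{g(\theta,w)g(\theta,v)}$, this gives
\[
\frac12\frac d{dt}(w-v)^2\le-\frac{2\lambda}{g(\theta,v)}(w-v)^2\le-\lambda(w-v)^2 .
\]
Hence $w-v=O(e^{-\lambda t})$.

\medskip\noindent
\emph{Step 3: Conclusion.}
It follows that
\[
\frac d{dt}\sigma(\theta(t))=\frac{g(\theta,w)}{g(\theta,v)}=1+O(e^{-\lambda t}),
\]
and so $\sigma(\theta(t))=t+\tau+O(e^{-\lambda t})$ for some $\tau\in\R$. Since $\MM$ is Lipschitz on the strip and $M_{per}$ is Lipschitz on $\R$,
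\[
M(t)=\MM(\theta,v)+O(e^{-\lambda t})
=M_{per}(\sigma(\theta))+O(e^{-\lambda t})
=M_{per}(t+\tau)+O(e^{-\lambda t}).
\]
This is~\eqref{eq:cvM}. If $M$ is itself periodic, we let $t\to\infty$ along multiples of its period and find that $M(0)$ belongs to the compact orbit of $M_{per}$. Then $M$ is a time shift of $M_{per}$.
\end{proof}

\subsection{The Fokker-Planck equation with a given drift}\label{sec:linear}

In this section, $t\mapsto A(t)\in\R^{2\times2}$ is any continuous function, and we consider the linear equation
\begin{equation}\label{eq:lin}
\partial_t\psi=\dive\big(A(t)\,x\,\psi\big)+\Delta\psi .
\end{equation}
We denote by $\gamma_P$ the centered Gaussian density with covariance $P$. We define $\Phi$ and $S$ by
\[
\dot\Phi=-A\Phi,\qquad\Phi(0)=\Id,\qquad
S(t)=2\,\Phi(t)\Big(\int_0^t\Phi(s)^{-1}\Phi(s)^{-T}ds\Big)\Phi(t)^T .
\]
Note that $\det\Phi>0$ and that $S(t)$ is positive definite for $t>0$. We first recall the classical solution formula, with its proof.

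\begin{prop}\label{prop:formula}
Let $\psi_0$ be a probability measure with finite second moments. The unique solution to~\eqref{eq:lin} starting from $\psi_0$ is the law of $\Phi(t)X_0+Z_t$, where $X_0$ has law $\psi_0$ and $Z_t$ is an independent centered Gaussian vector with covariance $S(t)$. The matrix $M(t)=M[\psi_t]$ satisfies
\begin{equation}\label{eq:lyap}
M=\Phi M(0)\Phi^T+S,\qquad \dot M=-AM-MA^T+2\,\Id .
\end{equation}
\end{prop}

\begin{proof}
In terms of $\hat\psi(t,\xi)=\int e^{i\xi\cdot x}\psi_t(dx)$, equation~\eqref{eq:lin} is equivalent to
\[
\partial_t\hat\psi+A^T\xi\cdot\nabla_\xi\hat\psi=-|\xi|^2\hat\psi .
\]
Our definition of a solution makes $\hat\psi$ and $\nabla_\xi\hat\psi$ continuous in $(t,\xi)$, so $\hat\psi$ is a $C^1$ solution. The characteristics are $\xi(t)=\Phi(t)^{-T}\xi(0)$. Integrating along them, we see that the equation holds if and only if
\[
\hat\psi(t,\xi)=\hat\psi\big(0,\Phi(t)^T\xi\big)\,e^{-\xi\cdot S(t)\xi/2}.
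\]
This is the characteristic function of $\Phi(t)X_0+Z_t$. The first identity in~\eqref{eq:lyap} follows, and the second is obtained by differentiating it.
\end{proof}

For a density $\psi$ with finite second moments, let $\Ent(\psi)=\int\psi\ln\psi$. The relative entropy of $\psi$ with respect to $\gamma_P$ is
\begin{equation}\label{eq:H}
H(\psi|\gamma_P)=\int\psi\ln\frac{\psi}{\gamma_P}
=\Ent(\psi)+\ln(2\pi)+\frac12\ln\det P+\frac12\tr\big(P^{-1}M[\psi]\big).
\end{equation}
In particular, $\Ent(\gamma_P)=-\ln(2\pi e)-\frac12\ln\det P$.

\begin{prop}\label{prop:entropy}
Let $\psi$ be a solution to~\eqref{eq:lin} such that $M(t)=M[\psi_t]$ has trace one for all $t$. Then, for all $t>0$ and all positive definite $P$,
\begin{equation}\label{eq:ent}
H(\psi_t|\gamma_P)\le H(\gamma_{M(t)}|\gamma_P)-\ln(1-e^{-2t}).
\end{equation}
If $\psi_0$ is a density with $\psi_0\ln\psi_0\in L^1$, then in addition
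\begin{equation}\label{eq:short}
\Ent(\psi_t)\le\Ent(\psi_0)-\ln\det\Phi(t).
\end{equation}
\end{prop}

\begin{proof}
The matrix $M$ is nonnegative with trace one, so $M\le\Id$. By~\eqref{eq:lyap}, the matrix $B=\Phi^{-1}M\Phi^{-T}$ satisfies
\[
\dot B=2\,\Phi^{-1}\Phi^{-T}\ge2B .
\]
Therefore $M(0)=B(0)\le e^{-2t}B(t)$, that is, $\Phi M(0)\Phi^T\le e^{-2t}M$. Using~\eqref{eq:lyap} again,
\begin{equation}\label{eq:SM}
S(t)\ge(1-e^{-2t})\,M(t).
\end{equation}

Let $u$ be a density with $u\ln u\in L^1$, and $\mu$ a probability measure. Jensen's inequality gives $(u*\mu)\ln(u*\mu)\le(u\ln u)*\mu$ almost everywhere, and thus $\Ent(u*\mu)\le\Ent(u)$. By Proposition~\ref{prop:formula}, $\psi_t$ is the convolution of $\gamma_{S(t)}$ with the law of $\Phi(t)X_0$. Taking $u=\gamma_{S(t)}$ and using~\eqref{eq:SM}, we get
\[
\Ent(\psi_t)\le\Ent(\gamma_{S(t)})\le\Ent(\gamma_{M(t)})-\ln(1-e^{-2t}).
\]
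Since $\psi_t$ and $\gamma_{M(t)}$ have the same second moments, \eqref{eq:H} turns this into~\eqref{eq:ent}. Taking instead for $u$ the density of $\Phi(t)X_0$ gives~\eqref{eq:short}.
\end{proof}

\subsection{Convergence of the solution to the nonlinear equation}\label{sec:nonlinear}

We can now state and prove the main result.

\begin{prop}\label{prop:main}
Assume~\eqref{eq:hyp}. Then $\psi_{per}(t)=\gamma_{M_{per}(t)}$ is a periodic solution to~\eqref{eq:FP}. Up to a shift in time, it is the only one whose initial conformation tensor is in $\Omega$.

For any probability measure $\psi_0$ with $M[\psi_0]\in\Omega$, equation~\eqref{eq:FP} has a unique solution starting from $\psi_0$, and there are $\tau\in\R$ and $C>0$ such that
\begin{equation}\label{eq:main}
H\big(\psi_t\,|\,\psi_{per}(t+\tau)\big)\le Ce^{-\nu t},\qquad\nu=2\min(1,\lambda),
\end{equation}
for all $t\ge1$. If $\psi_0$ is a density with $\psi_0\ln\psi_0\in L^1$, then~\eqref{eq:main} holds for all $t\ge0$.
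\end{prop}

\begin{proof}
Let $M(t)\in\Omega$ be the solution to~\eqref{eq:M} with $M(0)=M[\psi_0]$, and let $A(t)=K(M(t))$. For the initial condition $\psi_0$, equations~\eqref{eq:FP} and~\eqref{eq:lin} have the same solutions. Indeed, if $\psi$ solves~\eqref{eq:FP}, then Proposition~\ref{prop:formula}, applied with the drift matrix $K(M[\psi_t])$, shows that $M[\psi_t]$ solves~\eqref{eq:M}. If $\psi$ solves~\eqref{eq:lin}, then $M[\psi_t]$ and $M(t)$ both solve the linear differential equation in~\eqref{eq:lyap}. In either case $M[\psi_t]=M(t)$, by the Cauchy-Lipschitz Theorem.

Existence and uniqueness thus follow from Proposition~\ref{prop:formula}. The same proposition shows that a centered Gaussian initial condition gives $\psi_t=\gamma_{M(t)}$. In particular, $\psi_{per}$ is a solution.

Take $\tau$ from~\eqref{eq:cvM}, set $P=M_{per}(t+\tau)$, and let $m_1(t),m_2(t)>0$ be the eigenvalues of $P^{-1/2}M(t)P^{-1/2}$. As $P^{-1}$ is continuous and periodic in $t$, \eqref{eq:cvM} gives $m_i=1+O(e^{-\lambda t})$. By~\eqref{eq:ent} and~\eqref{eq:H}, for all $t>0$,
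\begin{align*}
H(\psi_t|\gamma_P)&\le\frac12\sum_{i=1}^2(m_i-1-\ln m_i)-\ln(1-e^{-2t})\\
&\le Ce^{-2\lambda t}-\ln(1-e^{-2t}).
\end{align*}
This proves~\eqref{eq:main} for $t\ge1$. If $\psi_0\ln\psi_0\in L^1$, then~\eqref{eq:short} and~\eqref{eq:H} show that $H(\psi_t|\gamma_P)$ is bounded on $[0,1]$, and it suffices to increase $C$.

Finally, suppose that $\psi$ is periodic. Then $M$ is a time shift of $M_{per}$, by Proposition~\ref{prop:ode}. The function $H(\psi_t|\gamma_{M(t)})$ is periodic and nonnegative, and it tends to zero by~\eqref{eq:ent} with $P=M(t)$. It therefore vanishes, and $\psi_t=\gamma_{M(t)}$.
\end{proof}

\begin{remark}
Two points that are implicit in the statements of~\cite{HLL} have been made explicit. The shift $\tau$, which corresponds to the time $T_0$ in the proof of~\cite[Proposition 4.1]{HLL}, cannot be omitted, because every time shift of $\psi_{per}$ is a solution. The finiteness of the initial entropy is part of the regularity assumed in~\cite{HLL}. By lower semicontinuity of $H$, it is necessary for~\eqref{eq:main} to hold as $t\to0$.
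\end{remark}

\begin{remark}
The set of initial conformation tensors in~\cite{HLL} is an annulus $r_1<r<r_2$, where $r=1/(2w)$ and $|a|/2<r_1<\sqrt{(N-1)/(4N)}<r_2<1/2$. Our set $\Omega=\{|a|/2<r<1/2\}$ contains every such annulus. The orbit of $M_{per}$ lies in any given one of them when $\Pe$ is small. Indeed, $f$ vanishes at the extrema of $w_*$, so that $|16Nr^2-4(N-1)|\le\Pe$ along the orbit.
\end{remark}

\end{document}
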